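# Full Reflection Below $\aleph_\omega$ by Thinning the Levy Collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jech and Shelah used $\omega$ supercompact cardinals to obtain a model in which, for all $n\ge 2$, the stationary subsets of $\omega_n$ of cofinality $\omega_k$, where $k=0$ or $k\le n-3$, reflect at almost all ordinals of cofinality $\omega_{n-1}$. We give a simpler proof, in which each of their iterations of collapsing, Cohen and club-shooting forcings is replaced by one suborder of the Levy collapse.

## 1. Introduction

Let $S$ be a stationary subset of a regular uncountable cardinal $\kappa$. An ordinal $\gamma<\kappa$ of uncountable cofinality is a *reflection point* of $S$ if $S\cap\gamma$ is stationary in $\gamma$. The set $S$ *reflects fully in* $A\subseteq\kappa$ if there is a club $C\subseteq\kappa$ such that all members of $A\cap C$ are reflection points of $S$. We write
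$$S^n_k=\{\beta<\omega_n:\operatorname{cf}\beta=\omega_k\}.$$

Magidor [9] constructed a model in which all stationary subsets of $S^2_0$ reflect fully in $S^2_1$. Jech and Shelah [6] observed that for $k<m<n-1$ some stationary subset of $S^n_k$ always fails to reflect fully in $S^n_m$. For $m=n-1$ they proved the following.

**1.1 Main Theorem** (Jech and Shelah). *If $\kappa_2<\kappa_3<\cdots$ are supercompact, then some generic extension satisfies $\kappa_n=\aleph_n$ for all $n\ge2$, together with:*

(a) *each stationary subset of $S^2_0$ reflects fully in $S^2_1$;*

(b) *if $n\ge3$ and $k\le n-3$, each stationary subset of $S^n_k$ reflects fully in $S^n_{n-1}$.*

They also showed that in such a model (b) must fail for $k=n-2$. Cummings and Wylie [4] later obtained a different maximal pattern of full reflection. The only earlier proof of 1.1 known to us is the one in [6]. It treats each $\omega_n$ by a long iteration whose steps are products of three forcings, with a bookkeeping sequence to select the stationary sets. Iterated club shooting with bookkeeping is also the method of later work such as [1].

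Our starting point is that the Levy collapse already lists every name for a stationary set cofinally often, so the limit points of the occurrences of a name already form a club. We keep only those Levy conditions in which such limit points, when they have cofinality $\omega_{n-1}$, are reflection points. This has three effects.

* No club-shooting forcing, Cohen forcing or bookkeeping is needed, and closure follows from the pigeonhole principle.
* The auxiliary generic filter is read off one column of the preceding collapse, so no isomorphism theorem for closed forcings is needed.
* The master condition is the pointwise image of a generic function. The two transfinite inductions of [6], on the length of the iteration and on the coordinates of the master condition, both disappear. One argument covers all $n\ge2$.

The general plan remains that of [6], which builds on [9]: the preceding step supplies a generic filter for a copy of the current step, and a lemma of Baumgartner justifies a master condition. Conditions constrained at all points of one cofinality, with a union as master condition, occur for example in [3]. The small embedding we use is Magidor's [8]; see also [5]. The recursion in Lemma 2.5 is the folklore way to absorb a closed forcing into a collapse. We use no lemma of [6] without proof.

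## 2. Proof of Main Theorem

The model is obtained by an iteration of length $\omega$ with full support, whose $n$-th step is the forcing $R(n,\kappa_{n+1})$ defined below.

A forcing is *${<}\nu$-closed* if descending sequences of length less than $\nu$ have lower bounds. We use three textbook facts (see [2], [7]).

* Forcing of size less than $\kappa$ preserves the inaccessibility and the $\theta$-supercompactness of $\kappa$.
* If all steps of a full-support iteration from some point on are ${<}\nu$-closed, then so is the corresponding tail.
* Call an order-preserving map $\sigma:Q\to R$ a *projection* if for all $r\le\sigma(p)$ there is $p'\le p$ with $\sigma(p')\le r$. Projections compose. If $G$ is $Q$-generic over $V$, then $\sigma''G$ generates an $R$-generic filter $H$, and $G$ is generic over $V[H]$ for $\sigma^{-1}[H]$.

For $n\ge1$ put $\mu_n=\max\{\omega_1,\omega_{n-1}\}$, and let
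$$E_1=\emptyset,\qquad E_2=S^2_0,\qquad E_n=S^n_0\cup\dots\cup S^n_{n-3}\quad(n\ge3).$$
For $n\ge2$, all members of $E_n$ have cofinality less than $\mu_{n-1}$.

**2.1 Definition.** Let $n\ge1$ and let $\lambda$ be inaccessible. An *array* is a function $p$ of size less than $\omega_n$ such that $\operatorname{dom}p\subseteq\lambda\times\omega_n$, each value $p(\xi,i)$ belongs to $V_\xi$, and $\{i:(\xi,i)\in\operatorname{dom}p\}$ is an ordinal for every $\xi$. The sequence $p_\xi=\langle p(\xi,i)\rangle_i$ is the $\xi$-th *column* of $p$, and $p|\alpha$ is the restriction of $p$ to the columns below $\alpha$. Ordered by reverse inclusion, the arrays form a version of the Levy collapse.

For a set $X$ of pairs and a function $f$, let
$$X[f]=\{\beta:(\beta,a)\in X\text{ for some }a\subseteq f\}.$$
We regard $X$ as a name and $X[f]$ as its value at $f$. This value increases with $f$.

Define $R_\alpha$ and $N_\alpha$ by recursion on $\alpha\le\lambda$.

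(i) $R_\alpha$ is the set of arrays $p=p|\alpha$, ordered by reverse inclusion, such that for all $\xi<\alpha$, all $X\in N_\xi$ and all $\gamma$ of cofinality $\mu_n$:

$$\text{if }\{i<\gamma:p(\xi,i)=X\}\text{ is cofinal in }\gamma,\text{ then }X[p]\cap\gamma\text{ is stationary in }\gamma.\tag{$*$}$$

(ii) $N_\alpha$ is the set of $X\subseteq\omega_n\times R_\alpha$ such that $R_\alpha$ forces "$\omega_n^V$ is regular and $X[\dot g]$ is a stationary subset of $E_n^V$". Here $\dot g$ names the union of the generic filter.

Finally, $R(n,\lambda)=R_\lambda$. For $n=1$ the requirement $(*)$ is vacuous.

**Lemma 2.2.** *Let $R=R(n,\lambda)$.*

(a) *If the union of fewer than $\mu_n$ conditions is a function, it is a condition. In particular, $R$ is ${<}\mu_n$-closed.*

(b) *A condition remains a condition if we append to its $\xi$-th column fewer than $\omega_n$ copies of $\emptyset$, followed by any one element of $V_\xi$.*

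(c) *$R_\xi\subseteq R$, and $p\mapsto p|\xi$ is a projection of $R$ onto $R_\xi$.*

(d) *If $G$ is generic and $g=\bigcup G$, then $G=\{p\in R:p\subseteq g\}$. For $0<\xi<\lambda$, the column $g_\xi$ has length $\omega_n^V$ and takes each value in $V_\xi$ cofinally often.*

(e) *$R\subseteq V_\lambda$, and $R$ has the $\lambda$-chain condition.*

**Proof.** (a) The union is an array. If $X$ occurs in one of its columns cofinally below $\gamma$, and $\operatorname{cf}\gamma=\mu_n$, then it already does so in one of the given conditions. Apply $(*)$ to that condition.

(b) Since $\emptyset\notin N_\xi$, no new instance of the hypothesis of $(*)$ arises.

(c) The inclusion is clear. If $\zeta<\xi$ and $X\in N_\zeta$, then $X[p]=X[p|\xi]$, so $p|\xi\in R_\xi$. If $q\in R_\xi$ extends $p|\xi$, then $q\cup p\in R$ by (a), and $(q\cup p)|\xi=q$.

(d) By (a), a condition contained in $g$ is compatible with every member of $G$, so it belongs to $G$. The rest follows from (b) by density.

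(e) The inclusion is clear. Given $\lambda$ conditions, we may assume that their sets of nonempty columns form a $\Delta$-system, with root bounded by some $\alpha<\lambda$. Two of them have the same restriction to $\alpha$, and these two are compatible by (a). $\square$

Call $R(n,\lambda)$ *distributive* if it adds no sequences of ordinals of length less than $\omega_n$. The next lemma shows that this is the only property we need.

**Lemma 2.3.** *If $R=R(n,\lambda)$ is distributive, then it preserves $\omega_1,\dots,\omega_n$ and makes $\lambda=\omega_{n+1}$. If moreover $n\ge2$, it forces that all stationary subsets of $E_n$ reflect fully in $S^n_{n-1}$.*

**Proof.** The assertions about cardinals follow from distributivity and 2.2(d), (e). Cofinalities of ordinals below $\omega_n$ are unchanged.

Let $G$ be generic, let $g=\bigcup G$, and let $S\subseteq E_n$ be stationary in $V[G]$. Choose a name $\dot S$ for $S$ that every condition forces to be a stationary subset of $E_n$. (Take any name for $S$, and replace its value by $E_n$ whenever that value is not such a set.) For $\beta<\omega_n$ let $A_\beta$ be a maximal antichain among the conditions forcing $\beta\in\dot S$, and put
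$$X=\{(\beta,a):\beta<\omega_n,\ a\in A_\beta\}.$$
Then $R$ forces $X[\dot g]=\dot S$. By the chain condition there is $\xi<\lambda$ with $X\in V_\xi$ and $X\subseteq\omega_n\times R_\xi$. Regularity and stationarity pass down to inner models, so 2.2(c) gives $X\in N_\xi$.

By 2.2(d), the limit points of $\{i:g(\xi,i)=X\}$ below $\omega_n$ form a club. Let $\gamma\in S^n_{n-1}$ belong to this club, and take $p\in G$ with $(\xi,\gamma)\in\operatorname{dom}p$. By $(*)$, the subset $X[p]\cap\gamma$ of $S$ is stationary in $\gamma$ in $V$. It remains so in $V[G]$, which has no new subsets of $\gamma$. $\square$

The large cardinals are used to pass distributivity from each step to the next.

**Lemma 2.4.** *Let $n\ge2$, let $\kappa<\lambda<\theta$ be inaccessible, and let $\kappa$ be $\theta$-supercompact. Suppose that $P=R(n-1,\kappa)$ is distributive, and let $G$ be $P$-generic. Then in $V[G]$ the forcing $R(n,\lambda)$ is distributive.*

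We first deduce the Main Theorem. Let $W_1=V$, and let $W_{n+1}$ be the extension of $W_n$ by its $R(n,\kappa_{n+1})$. These are the intermediate models of our full-support iteration.

Every step is distributive. For the first step this is 2.2(a). For $n\ge2$, the model $W_{n-1}$ is an extension of $V$ by forcing of size less than $\kappa_n$. So, inductively, Lemma 2.4 applies in $W_{n-1}$ with $(\kappa,\lambda,\theta)=(\kappa_n,\kappa_{n+1},\kappa_{n+2})$.

Fix $n\ge2$. By Lemma 2.3, in $W_{n+1}$ we have $\kappa_n=\omega_n$, and all stationary subsets of $E_n$ reflect fully in $S^n_{n-1}$. Step $n+1$ adds no $\kappa_n$-sequences of ordinals, because it is distributive. The remaining tail adds none, because its steps are ${<}\kappa_{n+1}$-closed by 2.2(a). Hence both statements hold in the final model, and the Main Theorem follows.

(We used only that each $\kappa_n$ is $\kappa_{n+2}$-supercompact. By the standard transitivity of supercompactness, this follows from the assumption in Section 2 of [6] that each $\kappa_n$ is ${<}\kappa_{n+1}$-supercompact.)

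### Proof of Lemma 2.4

Put $\mu=\omega_{n-1}$ and $\nu=\mu_{n-1}\le\mu$. Then $P$ is ${<}\nu$-closed, and $\kappa=\mu^+=\omega_n$ in $V[G]$. In $V[G]$, let $R=R(n,\lambda)$, let $r\in R$, and let $D_i$, $i<\mu$, be dense open subsets of $R$. We must find $q\le r$ that lies in every $D_i$.

In $V$ there are inaccessible cardinals $\delta<\eta<\kappa$ and an elementary embedding
$$\pi:V_\eta\to V_\theta$$
with critical point $\delta$ and $\pi(\delta)=\kappa$, whose range contains $\lambda$, $P$, and names for $r$ and $\langle D_i:i<\mu\rangle$. Indeed, let $j:V\to M$ witness the $\theta$-supercompactness of $\kappa$. Then $j{\restriction}V_\theta$ belongs to $M$ and witnesses there the $j$-image of this statement.

The map $\pi$ is the identity on $V_\delta$, and $\pi^{-1}(P)=P\cap V_\delta=P_\delta$. So, with $G_\delta=G\cap P_\delta$, the formula $\pi(\dot x^{G_\delta})=\pi(\dot x)^G$ extends $\pi$ to an elementary embedding
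$$\pi:V_\eta[G_\delta]\to V_\theta[G],$$
which belongs to $V[G]$. These two models are rank initial segments of $V[G_\delta]$ and $V[G]$, of inaccessible height, so they compute Definition 2.1 correctly. We mark preimages under $\pi$ by bars. In $V[G_\delta]$ we thus have $\delta=\omega_n$ and $\bar R=R(n,\bar\lambda)$, with associated sets $\bar R_\xi$ and $\bar N_\xi$ for $\xi<\bar\lambda$.

**Lemma 2.5.** *In $V[G]$ there is a filter $H$ on $\bar R$, generic over $V[G_\delta]$ and containing $\bar r$, such that for every $\xi<\bar\lambda$ the model $V[G]$ is a ${<}\nu$-closed forcing extension of $V[G_\delta][H\cap\bar R_\xi]$.*

**Proof.** By 2.2(c), $G$ is generic over $V[G_\delta]$ for $Q=\{p\in P:p|\delta\in G_\delta\}$. The $\eta$-th column of a condition in $Q$ is a sequence of fewer than $\mu$ elements of $V_\eta$, and every member of $\bar R$ has a $P_\delta$-name in $V_\eta$.

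Working in $V[G_\delta]$, assign to each such sequence $t$ a condition $s(t)\in\bar R$ by recursion on its length:

* $s(\emptyset)=\bar r$;
* $s(t^\frown x)=x^{G_\delta}$ if $x$ is a $P_\delta$-name whose value is a condition in $\bar R$ extending $s(t)$, and $s(t^\frown x)=s(t)$ otherwise;
* at limit lengths take unions, which are conditions by 2.2(a).

Let $\sigma(p)=s(p_\eta)$. The map $\sigma:Q\to\bar R$ preserves order and commutes with unions of chains of length less than $\nu$. It is a projection: given $a\le\sigma(p)$, append a name for $a$ to the $\eta$-th column of $p$, as 2.2(b) allows. Let $H$ be the generic filter generated by $\sigma''G$. It contains $\bar r$. Put $g=\bigcup G$ and $h=\bigcup H$.

Fix $\xi<\bar\lambda$, and let $W=V[G_\delta][H\cap\bar R_\xi]$. The map $p\mapsto\sigma(p)|\xi$ is also a projection. Hence, by 2.2(d), $G$ is generic over $W$ for
$$Q'=\{p\in P:\ p|\delta\subseteq g|\delta\ \text{ and }\ \sigma(p)|\xi\subseteq h|\xi\}.$$
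A descending sequence in $Q'$ of length less than $\nu$ that belongs to $W$ belongs to $V$, since $W\subseteq V[G]$ and $P$ is ${<}\nu$-closed. Its union is in $P$ by 2.2(a), and satisfies both inclusions because $\sigma$ commutes with the union. So $Q'$ is ${<}\nu$-closed in $W$. $\square$

With $H$ and $h=\bigcup H$ as above, let $q=\pi''h$. Each $a\in\bar R$ has size less than $\delta$ in $V_\eta[G_\delta]$, so $\pi(a)=\pi''a$. Therefore
$$q=\bigcup\{\pi(a):a\in H\}.$$

**Lemma 2.6.** *$q\in R$.*

This lemma finishes the proof of 2.4. The filter $H$ contains $\bar r$ and meets each $\bar D_i$, so $q$ extends $r$ and a member of each $D_i$.

**Proof of Lemma 2.6.** Work in $V[G]$. The function $q$ is given by
$$q(\pi(\xi),i)=\pi(h(\xi,i))\qquad(0<\xi<\bar\lambda,\ i<\delta).$$
It has size less than $\kappa$, so it is an array. To check $(*)$, suppose that $\pi(X)\in N_{\pi(\xi)}$ occurs in column $\pi(\xi)$ of $q$ cofinally below $\gamma$, where $\operatorname{cf}\gamma=\mu$. Then $\gamma\le\delta$, and $X\in\bar N_\xi$ by elementarity.

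If $\gamma<\delta$, take $a\in H$ with $(\xi,\gamma)\in\operatorname{dom}a$. The condition $\pi(a)\subseteq q$ contains column $\pi(\xi)$ of $q$ up to $\gamma$, so $(*)$ for $\pi(a)$ gives what we need.

Suppose $\gamma=\delta$. Let $S=X[h]$ and $W=V[G_\delta][H\cap\bar R_\xi]$. Since $X\in\bar N_\xi$, in $W$ the cardinal $\delta$ is regular and $S$ is a stationary subset of $\delta$ whose members have cofinality less than $\nu$. All sequences of ordinals of length less than $\nu$ in $W$ belong to $V$, where $\delta$ is inaccessible. Hence $W$ satisfies $|\beta^{<\nu}|<\delta$ for all $\beta<\delta$. By Lemma 2.5 and Lemma 2.7 below, $S$ is still stationary in $\delta$ in $V[G]$.

Finally, $S\subseteq\pi(X)[q]$. For if $(\beta,a)\in X$ and $a\subseteq h$, then $(\beta,\pi(a))\in\pi(X)$ and $\pi(a)\subseteq q$. So $\pi(X)[q]\cap\delta$ is stationary in $\delta$. $\square$

The remaining lemma is the preservation result credited to Baumgartner in [6].

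**Lemma 2.7.** *Let $\nu<\delta$ be regular and uncountable, with $|\beta^{<\nu}|<\delta$ for all $\beta<\delta$. Let $S\subseteq\delta$ be a stationary set of ordinals of cofinality less than $\nu$. Then $S$ meets every club subset of $\delta$ in every ${<}\nu$-closed forcing extension.*

**Proof.** Let $p$ force that $\dot C$ is a club in $\delta$. For $t\in\delta^{<\nu}$, by recursion on the length of $t$, choose a condition $p_t\le p$ and an ordinal $\beta_t$ such that $p_t\le p_u$ for all proper initial segments $u$ of $t$, and
$$\sup\operatorname{ran}t<\beta_t<\delta,\qquad p_t\Vdash\beta_t\in\dot C.$$
By the cardinal arithmetic assumption, there is a club of limit ordinals $\gamma<\delta$ such that $\beta_t<\gamma$ whenever the range of $t$ is bounded in $\gamma$. Take $\gamma\in S$ in this club, and let $t$ be an increasing cofinal sequence in $\gamma$ of length $\operatorname{cf}\gamma<\nu$. The ordinals $\beta_u$, for $u$ a proper initial segment of $t$, form a cofinal subset of $\gamma$, and $p_t$ forces all of them into $\dot C$. Thus $p_t\Vdash\gamma\in\dot C$. $\square$

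## References

[1] O. Ben-Neria and T. Gilton, Club stationary reflection and the special Aronszajn tree property, arXiv:2101.07703.

[2] J. Cummings, Iterated forcing and elementary embeddings, in *Handbook of Set Theory*, Springer, 2010, 775–883.

[3] J. Cummings and S. Shelah, Some independence results on reflection, arXiv:math/9703219.

[4] J. Cummings and D. Wylie, More on full reflection below $\aleph_\omega$, Arch. Math. Logic 49 (2010).

[5] P. Holy, P. Lücke and A. Njegomir, Small embedding characterizations for large cardinals, arXiv:1708.06103.

[6] T. Jech and S. Shelah, Full reflection of stationary sets below $\aleph_\omega$, J. Symbolic Logic 55 (1990), 822–830; arXiv:math/9201242.

[7] A. Lévy and R. M. Solovay, Measurable cardinals and the continuum hypothesis, Israel J. Math. 5 (1967), 234–248.

[8] M. Magidor, On the role of supercompact and extendible cardinals in logic, Israel J. Math. 10 (1971), 147–157.

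[9] M. Magidor, Reflecting stationary sets, J. Symbolic Logic 47 (1982), 755–771.
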